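\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bdc}{\underline{\mathrm{dc}}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Id}{Id}

\title[Linear fibrations and border determinantal complexity]
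{Linear fibrations and the border determinantal complexity of matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the border determinantal complexity of iterated matrix
multiplication: for $w\ge 3$, an entry of the product of $d$ generic
$w\times w$ matrices is a limit of determinants of $m\times m$ matrices
of affine-linear forms if and only if $m\ge w(d-1)+1$. More generally,
the standard determinant for the path polynomial of an acyclic graph
with three disjoint paths has the least possible size, even if limits
are allowed. The proof shows that a terminal hypersurface with small
singular locus which is a limit of determinantal hypersurfaces is
generically fibered in affine spaces. Applications include an answer to
a question of Ju on sums of products, exact bounds for algebraic
branching programs, and a lower bound in terms of the rank of the
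symmetry group.
\end{abstract}

\maketitle

%%%

\section{Introduction}\label{sec:intro}

The tangent hyperplane to a determinantal hypersurface is determined by
the kernel and the cokernel of the matrix. Hence the dual variety is
small, and the hypersurface is covered by the linear spaces on which the
kernel is constant. Both properties pass to limits, and both have been
used to bound the size of the determinants that approximate a given
polynomial. In this paper we use a third property that passes to limits:
translation along these linear spaces preserves the canonical volume
form of the hypersurface. If the singularities of the limit are mild,
this keeps the limiting linear spaces from meeting one another, and the
resulting bounds are exact for a large class of polynomials.

We work over $\Cbb$. The {\em determinantal complexity\/} $\dc(f)$ of
$f\in\Cbb[x_1,\dots,x_N]$ is the least $m$ such that $f=\det M(x)$ for
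an $m\times m$ matrix
\[
M(x)=M_0+x_1M_1+\cdots+x_NM_N\quad.
\]
The {\em border determinantal complexity\/} $\bdc(f)$ is the least $m$
such that $f$ is a coefficientwise limit of such determinants. Thus
$\bdc(f)\le\dc(f)$. These notions come from the work of L.~Valiant
(\cite{Valiant}) and of K.~Mulmuley and M.~Sohoni (\cite{MS}); see
\cite[\S2.3]{Ju} for the comparison with the definition by orbit
closures.

Our results come in three statements, each implied by the next. The
first concerns the standard way of producing determinants. Let $G$ be a
finite directed acyclic graph with a source and a sink, distinct from
each other, in which every vertex lies on a path from the source to the
sink. The remaining vertices are {\em internal.} Attach a variable $x_e$
to each edge, and let
\[
f_G=\sum_{P}\ \prod_{e\in P}x_e\quad,
\]
where $P$ ranges over the paths from the source to the sink. If $G$ has
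$n$ internal vertices, then $f_G$ is a determinant of size $n+1$, by a
construction going back to Valiant (\cite{Valiant}, \cite{MP}).

\begin{theorem}\label{thm:graph}
Assume that $G$ has $n$ internal vertices and contains three paths from
the source to the sink, no two of which share an internal vertex. Then
\[
\bdc(f_G)=\dc(f_G)=n+1\quad.
\]
\end{theorem}

For example, an entry of the product of $d$ generic $w\times w$ matrices
has border determinantal complexity exactly $w(d-1)+1$ if $w\ge 3$. Two
disjoint paths do not suffice (Example~\ref{exa:two}).

The second statement is a general lower bound. Let
$f\in\Cbb[x_1,\dots,x_N]$ be a polynomial in which all $N$ variables
occur, and let
\[
K(f)=\{\gamma\in\Qbb^N\,|\,\text{$\gamma\cdot\alpha=0$ for every monomial
$x^\alpha$ of $f$}\}\quad,\quad \sigma(f)=\dim K(f)\quad.
\]
So $\sigma(f)$ is the dimension of the group of diagonal matrices fixing
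$f$. If $f$ is homogeneous, then $\sigma(f)+1$ is the codimension of its
Newton polytope.

Let $V\subseteq\Cbb^N$ be the hypersurface $f=0$, and let $\Sing f$ be
the locus $f=df=0$. Unless stated otherwise, codimensions are taken in
$\Cbb^N$; the empty set has infinite codimension. The nonsingular part
$V_\reg$ carries a nowhere vanishing $(N-1)$-form $\omega$, determined by
\[
df\wedge\omega=dx_1\wedge\cdots\wedge dx_N\quad.
\]
A normal irreducible hypersurface $V$ is {\em terminal\/} if, for every
birational morphism $\varphi:Y\to V$ from a nonsingular variety, the form
$\varphi^*\omega$ vanishes along each prime divisor whose image has
codimension $\ge 2$ in $V$ (cf.~\cite[\S2.3]{KM}). The morphism need not
be proper. Nonsingular hypersurfaces are terminal, and
Lemma~\ref{lem:terminal} gives a simple criterion for multilinear
polynomials.

\begin{theorem}\label{thm:bound}
Let $f$ be an irreducible polynomial in which all variables occur.
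Assume that $\codim\Sing f\ge 5$ and that $V$ is terminal. Then
\[
\bdc(f)\ge\sigma(f)+1\quad.
\]
\end{theorem}

The third statement is the geometric reason behind the other two. By a
{\em linear fibration of dimension $k$\/} in $V$ we mean a nonempty
Zariski open set $U\subseteq V$, with a morphism $L:U\to\Gr(k,\Cbb^N)$,
such that for every $x\in U$ the whole affine space $x+L(x)$ is contained
in $U$ and $L$ is constant on it. These affine spaces, the {\em leaves,}
form a partition of $U$.

\begin{theorem}\label{thm:fib}
Let $f\in\Cbb[x_1,\dots,x_N]$ be irreducible. Assume that
$\codim\Sing f\ge 5$ and that $V$ is terminal. If $m=\bdc(f)<N$, then $V$
has a linear fibration of dimension $N-m$, with $U\subseteq V_\reg$.
\end{theorem}

The two implications are proven in \S\ref{ss:graph} and \S\ref{ss:torus},
and Theorem~\ref{thm:fib} is proven in \S\ref{ss:fib}. Beyond standard
algebraic geometry, we use the matroid partition theorem and
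Grothendieck's theorem on the factoriality of complete intersections.

Applications are collected in \S\ref{sec:examples}. In \S\ref{ss:imm} we
treat products of rectangular matrices and the sums of products
\[
F_{r,d}=\sum_{i=1}^r\prod_{j=1}^d x_{ij}\quad.
\]
For products of $d$ square matrices of size $w$, S.~Chillara and
P.~Mukhopadhyay proved that the determinantal complexity has order $wd$
(\cite{CM}). J.-H.~Ju gave the bounds
\[
\lceil rd/2\rceil\le\bdc(F_{r,d})\le\dc(F_{r,d})\le r(d-1)+1
\]
for $d\ge 2$, proved that the last inequality is an equality if $r\ge 3$
and $d\le 4$, and asked whether this persists for $d\ge 5$
(\cite[Theorem~1.5, Question~1.7]{Ju}). Corollary~\ref{corol:sop} shows
that it does, and that the border complexity has the same value. In
\S\ref{ss:abp} we obtain the exact number of vertices that an algebraic
branching program needs in order to approximate $f_G$, for every $G$. In
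\S\ref{ss:symm} we restate Theorem~\ref{thm:bound} in terms of symmetry
groups, and in \S\ref{ss:hyp} we discuss its hypotheses.
\smallskip

The closest earlier method is \cite[Theorem~1.2]{Ju}: through every point
of $V$ there passes an affine subspace of $V$ of codimension at most
$\bdc(f)$. This refines the Hessian bound of T.~Mignon and N.~Ressayre
(\cite{MR}), which J.~M.~Landsberg, L.~Manivel and N.~Ressayre extended
to limits by means of dual varieties (\cite{LMR}). Our leaves are
obtained as Ju's subspaces are, by fixing a kernel vector and passing to
the limit. What we add is that they can be taken to be disjoint; their
existence alone cannot give Theorem~\ref{thm:graph}
(Remark~\ref{rem:linear}). The condition $\codim\Sing f\ge5$ is familiar
from the work of J.~von~zur~Gathen (\cite{vzG}) and of J.~Alper,
T.~Bogart and M.~Velasco (\cite{ABV}) on exact representations. Like the
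Hessian bound, our bounds never exceed the number of variables. The
recent methods of \cite{Sheshadri}, \cite{KV} and \cite{OpenAI} do go
beyond the number of variables, for power sums and for the permanent;
their aim is the order of growth, while ours is the exact value.

%%%

\section{Proofs}\label{sec:proofs}

\subsection{Theorem~\ref{thm:bound} implies Theorem~\ref{thm:graph}}
\label{ss:graph}
We first recall the upper bound, for an acyclic graph whose edges carry
arbitrary affine-linear labels. Order the $n$ internal vertices so that
edges go forward, and add up the labels of parallel edges. Let $a$ be the
label from the source to the sink, $b$ the row of labels from the source
to the internal vertices, $c$ the column of labels from the internal
vertices to the sink, and $D$ the strictly upper triangular matrix of
labels between internal vertices. Then
\begin{equation}\label{eqn:valiant}
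\det\begin{pmatrix} a & b\\ -c & \Id_n-D\end{pmatrix}
=a+b\,(\Id_n+D+D^2+\cdots)\,c\quad,
\end{equation}
which is the sum over all paths from the source to the sink of the
products of their labels. In particular, $\dc(f_G)\le n+1$.

For the lower bound we have to control the singularities of $f_G$. Let
$\Sigma_\mu(f)$ be the set of points at which $f$ has multiplicity
$\ge\mu$, so that $\Sigma_2(f)=\Sing f$. A polynomial is
{\em multilinear\/} if it has degree $\le1$ in each variable. Irreducible
multilinear polynomials are known to define hypersurfaces with rational
singularities (\cite{BMW}). We need a stronger conclusion, which we prove
directly under an additional hypothesis.

\begin{lemma}\label{lem:terminal}
Let $f$ be irreducible and multilinear, and assume that
$\codim\Sigma_\mu(f)\ge\mu+2$ for all $\mu\ge2$. Then $V$ is terminal.
\end{lemma}

\begin{proof}
The hypersurface $V$ is nonsingular in codimension $1$, hence normal. Let
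$\varphi:Y\to V$ be birational with $Y$ nonsingular, and let $E$ be a
prime divisor such that $\Sigma=\overline{\varphi(E)}$ has codimension
$\ge2$ in $V$. Let $\mu\ge1$ be the multiplicity of $f$ at a general
point of $\Sigma$. Then $\codim\Sigma\ge\mu+2$: this holds by the choice
of $E$ if $\mu=1$, and by hypothesis otherwise.

Some partial derivative of order $\mu$ is not identically zero on
$\Sigma$. As $f$ is multilinear, it is taken with respect to distinct
variables, say $x_1,\dots,x_\mu$. For $1\le j\le\mu$ let
$f_j=\partial_1\cdots\partial_jf$. This is a nonzero polynomial in
$x_{j+1},\dots,x_N$. Since $f$ is irreducible and involves $x_1$, the
functions $x_2,\dots,x_N$ are algebraically independent on $V$; in
particular, no $f_j$ vanishes identically on $V$. With
$\eta=dx_{\mu+1}\wedge\cdots\wedge dx_N$, triangularity gives
\[
df_1\wedge\cdots\wedge df_{\mu-1}\wedge\eta
=f_2\cdots f_\mu\;dx_2\wedge\cdots\wedge dx_N\quad,
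\]
and therefore
\begin{equation}\label{eqn:omega}
\omega=\frac{dx_2\wedge\cdots\wedge dx_N}{f_1}
=\frac1{f_\mu}\,\frac{df_1}{f_1}\wedge\cdots\wedge
\frac{df_{\mu-1}}{f_{\mu-1}}\wedge\eta\quad.
\end{equation}

Let $\Sigma'$ be the closure of the projection of $\Sigma$ to the last
$N-\mu$ coordinates. It has codimension $\ge2$ in $\Cbb^{N-\mu}$. Near a
general point of $\Sigma'$, choose local coordinates
$z_1,\dots,z_{N-\mu}$ such that $z_1$ and $z_2$ vanish on $\Sigma'$. Up
to a unit,
\[
\eta=z_1z_2\,\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}\wedge
dz_3\wedge\cdots\wedge dz_{N-\mu}\quad.
\]
If $\pi$ is a local equation of $E$ and $h$ is a nonzero rational
function, then $dh/h-\ord_E(h)\,d\pi/\pi$ is regular at the generic point
of $E$. So a wedge product of logarithmic differentials and regular forms
has at most a simple pole along $E$. Since $\ord_E(f_\mu)=0$,
formula~\eqref{eqn:omega} yields
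\[
\ord_E(\varphi^*\omega)\ge\ord_E(z_1)+\ord_E(z_2)-1\ge1\quad.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:strata}
Let $G$ be as in Theorem~\ref{thm:graph}. Then
$\codim\Sigma_\mu(f_G)\ge3\mu$ for all $\mu\ge2$, and $f_G$ is
irreducible.
\end{lemma}

\begin{proof}
Number the vertices so that edges go forward, and give $x_e$ the weight
equal to the difference between the numbers of the head and of the tail
of $e$. These weights are positive, and $f_G$ is weighted homogeneous.
Hence every irreducible component $Z$ of $\Sigma_\mu(f_G)$ contains the
origin.

Let $H$ be the coordinate subspace spanned by the edges of the three
given paths. These are the only paths from the source to the sink in
their union, so $f_G|_H=P_1+P_2+P_3$, where the $P_i$ are products of
disjoint sets of variables. Consider a point of $Z\cap H$. All partial
derivatives of $P_i$ of orders $1,\dots,\mu-1$ vanish there. This forces
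at least $\mu$ variables of $P_i$ to vanish: if none did, a first
derivative would be nonzero, and if exactly $j$ did, with $1\le j<\mu$,
the derivative with respect to those $j$ variables would be nonzero.
Thus $Z\cap H$ has codimension $\ge3\mu$ in $H$. As it is nonempty,
$\codim Z\ge3\mu$.

If $f_G=gh$ with $g$ and $h$ nonconstant, then both factors are weighted
homogeneous of positive weight. The locus $g=h=0$ would be a nonempty
subset of $\Sigma_2(f_G)$ of codimension $\le2$, and this has just been
excluded.
\end{proof}

By these two lemmas, $f_G$ satisfies the hypotheses of
Theorem~\ref{thm:bound}. Now let $h$ be any $\Qbb$-valued function on the
vertices of $G$ that vanishes at the source and at the sink, and set
\[
\gamma_e=h(\text{head of $e$})-h(\text{tail of $e$})\quad.
\]
The sum of the $\gamma_e$ along any path from the source to the sink is
$0$, so $\gamma\in K(f_G)$. Since $G$ is connected, $\gamma$ determines
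$h$. Therefore
\begin{equation}\label{eqn:sigma}
\sigma(f_G)\ge n\quad,
\end{equation}
and Theorem~\ref{thm:bound} gives $\bdc(f_G)\ge n+1$.

\subsection{Theorem~\ref{thm:fib} implies Theorem~\ref{thm:bound}}
\label{ss:torus}
We use the matroid partition theorem of J.~Edmonds and D.~R.~Fulkerson
(\cite{EF}), in the following form. Let $r_1$, $r_2$ be the rank
functions of two matroids on a finite set $S$. If $r_1(A)+r_2(A)\ge|A|$
for all $A\subseteq S$, then $S$ is the disjoint union of an independent
set of the first matroid and an independent set of the second.

For $S\subseteq\{1,\dots,N\}$, we denote by $\Cbb^S$ and $\Qbb^S$ the
spaces of vectors supported in $S$.

\begin{prop}\label{prop:torus}
Let $f$ be an irreducible polynomial in which all $N$ variables occur. If
$V$ has a linear fibration of dimension $k$, then $k+\sigma(f)\le N-1$.
\end{prop}

\begin{proof}
For each $S$, the function $\dim(L(x)\cap\Cbb^S)$ is upper semicontinuous
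on $U$ and constant on leaves. After replacing $U$ by a smaller open
union of leaves, we may assume that each of these functions is a constant
$\lambda(S)$. Let $\tau(S)=\dim(K(f)\cap\Qbb^S)$.

Assume that $k+\sigma(f)\ge N$. Then we may choose a nonempty $S$,
minimal under inclusion, such that
\[
\lambda(S)+\tau(S)\ge|S|\quad.
\]
The coordinate functions indexed by $S$, restricted to $L(x)\cap\Cbb^S$
and to $K(f)\cap\Qbb^S$, define two matroids on $S$. Their rank functions
\[
r_1(A)=\lambda(S)-\lambda(S\smallsetminus A)\quad,\quad
r_2(A)=\tau(S)-\tau(S\smallsetminus A)
\]
do not depend on $x$. By minimality, $\lambda(S')+\tau(S')\le|S'|$ for
every proper subset $S'$ of $S$, and hence $r_1(A)+r_2(A)\ge|A|$ for all
$A\subseteq S$. So $S=I\sqcup J$, with $I$ independent for $r_1$ and $J$
independent for $r_2$. Moving elements from $J$ to $I$, we may assume
that $I$ is a basis. In other words:
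\begin{enumerate}
\item[(a)] the projection $L(x)\cap\Cbb^S\to\Cbb^I$ is bijective for all
$x\in U$;
\item[(b)] the projection $K(f)\cap\Qbb^S\to\Qbb^J$ is surjective.
\end{enumerate}

Let $x^\alpha$ be a monomial of $f$ involving no variable indexed by $I$,
and let $j\in J$. By (b) there is a $\gamma\in K(f)\cap\Qbb^S$ with
$\gamma_j=1$ and with all other coordinates in $J$ equal to $0$. Then
$\alpha_j=\gamma\cdot\alpha=0$. This shows:
\begin{enumerate}
\item[(c)] once the variables indexed by $I$ are set to $0$, the
polynomial $f$ does not depend on the variables indexed by $J$.
\end{enumerate}

View $f$ as a polynomial in the variables indexed by $S$, and choose one
of its nonzero coefficients. This coefficient involves none of those
variables, so it is not a multiple of $f$, and it is nonzero at some
point $p\in U$. Then $f$ is not identically zero on $p+\Cbb^S$. Therefore
$W=U\cap(p+\Cbb^S)$ has dimension $\le|S|-1$.

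Let $\kappa$ be the morphism from $U$ to the Grassmannian of affine
$k$-planes which sends a point to its leaf. By (a), all nonempty fibers
of $\kappa|_W$ have dimension $|I|$. It follows that
\begin{equation}\label{eqn:small}
\dim\kappa(W)\le|S|-1-|I|=|J|-1\quad.
\end{equation}

On the other hand, by (a) there is a point $q\in p+(L(p)\cap\Cbb^S)$
whose coordinates indexed by $I$ are $0$. This point is in $U$, because
$U$ contains the whole leaf of $p$. By (c), the affine space
$Z=q+\Cbb^J$ is contained in $V$. Thus $Z\cap U$ is a nonempty open
subset of $Z$, contained in $W$. By (a) again, $L(x)\cap\Cbb^J=0$ for all
$x\in U$, so $\kappa$ is injective on $Z\cap U$. Hence
$\dim\kappa(W)\ge|J|$, contradicting~\eqref{eqn:small}.
\end{proof}

Now let $f$ be as in Theorem~\ref{thm:bound}, and let $m=\bdc(f)$. If
$m\ge N$, there is nothing to prove, since $\sigma(f)\le N-1$. If $m<N$,
then Theorem~\ref{thm:fib} and Proposition~\ref{prop:torus} give
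$N-m+\sigma(f)\le N-1$, that is, $m\ge\sigma(f)+1$.

\subsection{Proof of Theorem~\ref{thm:fib}}\label{ss:fib}
Let $m<N$ and $k=N-m$. We first describe the structure that survives in
an arbitrary limit of determinants. No hypothesis on the singularities is
needed for this.

\begin{prop}\label{prop:fields}
Let $f$ be an irreducible polynomial which is a limit of determinants of
size $m$. After renumbering the variables, there are a nonempty Zariski
open set $U_0\subseteq V_\reg$ and regular vector fields
\[
\xi_i=\partial_i+\sum_{j>k}\xi_{ij}\,\partial_j\quad,\quad i=1,\dots,k
\]
along $U_0$, such that
\begin{enumerate}
\item[(i)] each $\xi_i$ is tangent to $V$;
\item[(ii)] each $\xi_i$ annihilates all the coefficients $\xi_{\ell j}$;
\item[(iii)] the Lie derivative of $\omega$ along each $\xi_i$ is $0$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1: general matrices.} Let $\cM$ be the space of all tuples
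$M=(M_0,\dots,M_N)$ of $m\times m$ matrices. For $u\in\Cbb^m$, let $C(u)$
be the $m\times N$ matrix with columns $M_1u,\dots,M_Nu$. Then
\begin{equation}\label{eqn:C}
M(x+\xi)\,u=M(x)\,u+C(u)\,\xi
\end{equation}
for all $x,\xi\in\Cbb^N$. The triples $(M,x,[u])$ with $M(x)u=0$ form a
vector bundle over $\Cbb^N\times\Pbb^{m-1}$, whose total space is
irreducible of dimension $\dim\cM+N-1$. Since $N\ge m$, the condition
$\rk C(u)<m$ defines a proper closed subset of it. So there is a dense
open set $\cM^\circ\subseteq\cM$ such that, for $M\in\cM^\circ$, the
pairs $(x,[u])$ with $M(x)u=0$ and $\rk C(u)<m$ form a set of dimension
$\le N-2$.

\smallskip
{\em Step 2: the fields on a determinantal hypersurface.} Let
$g=\det M$, let $X$ be the hypersurface $g=0$, and let $\omega_g$ be the
form defined by $dg\wedge\omega_g=dx$, where
$dx=dx_1\wedge\cdots\wedge dx_N$. At a point $x\in X$ with $dg\ne0$, the
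kernel of $M(x)$ is a line, spanned by a vector $u$; set
$L(x)=\ker C(u)$. Let $x_0$ be such a point, and assume that $L(x_0)$
projects isomorphically onto the first $k$ coordinates. Equivalently,
the last $m$ columns of $C(u)$ are independent. Near $x_0$, the space
$L(x)$ has a unique basis $\xi_1,\dots,\xi_k$ of the form given in the
statement. We claim that (i)--(iii) hold for these fields on $X$.

Constant row and column operations do not change $L$, and they multiply
$g$ and $\omega_g$ by constants. So we may assume that
\[
M=\begin{pmatrix}a&b\\ c&D\end{pmatrix}\quad,\quad
M(x_0)=\begin{pmatrix}0&0\\ 0&\Id_{m-1}\end{pmatrix}\quad.
\]
Write $u=(1,y)$ with $y\in\Cbb^{m-1}$, and work near
$(x,y)=(x_0,0)$. The components of $M(x)u$ are
\[
R'=c+Dy\quad,\quad R_0=a+by=\frac g{\det D}+bD^{-1}R'\quad.
\]
Their common zero locus $\widetilde X$ projects isomorphically to $X$.
Write $dy$ and $dR'$ for the wedge products of the differentials of the
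components of $y$ and of $R'$. Then
$dx\wedge dR'=\det D\;dx\wedge dy$, and along $\widetilde X$ we have
$dg\wedge dR'=\det D\;dR_0\wedge dR'$. It follows that
\begin{equation}\label{eqn:residue}
dR_0\wedge dR'\wedge\omega_g=\pm\,dx\wedge dy
\end{equation}
along $\widetilde X$. This identity characterizes $\omega_g$ as a form on
$\widetilde X$.

For every $y$ near $0$ the last $m$ columns of $C(1,y)$ are independent,
so $\ker C(1,y)$ has a unique basis
$\tilde\xi_1(y),\dots,\tilde\xi_k(y)$ normalized as above. The flow
\[
(x,y)\mapsto(x+s\,\tilde\xi_i(y),\,y)
\]
preserves $dx\wedge dy$. By~\eqref{eqn:C} it preserves the functions
$R_0$ and $R'$. Hence it preserves $\widetilde X$, on which it is the
flow of $\xi_i$, and by~\eqref{eqn:residue} it preserves $\omega_g$.
This proves (i) and (iii). The coefficients $\xi_{\ell j}$ are functions
of $y$, which is constant along the flow, and this proves (ii).

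\smallskip
{\em Step 3: the limit.} Since $\cM^\circ$ is dense in $\cM$, the
polynomial $f$ is in the closure of the constructible set
$\det(\cM^\circ)$. Hence there are a nonsingular curve $T$, a point
$0\in T$, and a morphism $T\smallsetminus\{0\}\to\cM^\circ$ whose
determinants $g_\epsilon$ extend to a family of polynomials over $T$ with
$g_0=f$. (Take the closure of the graph of $\det|_{\cM^\circ}$ after
compactifying $\cM$, and normalize a curve that meets the graph and
passes through a point over $f$.) Let
\[
\cX=\{(x,\epsilon)\in\Cbb^N\times T\,|\,
g_\epsilon(x)=0,\ d_xg_\epsilon\ne0\}\quad.
\]
This is smooth over $T$, with fiber $V_\reg$ over $0$. The forms
$\omega_{g_\epsilon}$ fit together into a nowhere vanishing relative form
on $\cX$.

By Step 1, the open subset $\cX'$ on which $\epsilon\ne0$ and
$\rk C(u)=m$ is dense in $\cX$. On it, $L$ is a morphism to
$\Gr(k,\Cbb^N)$. As $\cX$ is nonsingular and the Grassmannian is
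projective, $L$ extends to the complement of a closed subset of
codimension $\ge2$ in $\cX$. In particular it is defined near a general
point of the divisor $V_\reg\times\{0\}$. After renumbering the
variables, $L$ projects isomorphically onto the first $k$ coordinates on
an open neighborhood $\cX''$ of such a point. Its normalized basis
$\xi_1,\dots,\xi_k$ is regular on $\cX''$.

Condition (i), taken fiber by fiber, is the vanishing of regular
functions on $\cX''$. It holds on the dense subset $\cX'\cap\cX''$ by
Step 2, hence everywhere. The $\xi_i$ are therefore relative vector
fields on $\cX''$, and the same argument applies to (ii) and (iii).
Restricting to the fiber over $0$ gives the statement.
\end{proof}

Conditions (i) and (ii) say that $V$ is swept out by $k$-planes. The next
lemma records the effect of (iii).

\begin{lemma}\label{lem:cylinder}
In the situation of Proposition~\ref{prop:fields}, there is a nonsingular
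irreducible locally closed subvariety $B\subseteq U_0$ such that
\[
\varphi:B\times\Cbb^k\to V\quad,\quad
\varphi(b,t)=b+\sum_{i=1}^kt_i\,\xi_i(b)
\]
is a birational morphism and $\varphi^*\omega$ is regular and nowhere
zero.
\end{lemma}

\begin{proof}
Fix $p\in U_0$, and let $B$ be the connected component through $p$ of
\[
U_0\cap\{x_1=p_1,\dots,x_k=p_k\}\quad.
\]
Since $dx_j(\xi_i)=\delta_{ij}$ for $i,j\le k$, the variety $B$ is
nonsingular of dimension $N-1-k$, and the $\xi_i$ span a complement to
its tangent space in that of $V$.

By (i) and (ii), the trajectories of a constant linear combination of the
$\xi_i$ are straight lines in $V$, traversed at constant speed, and all
the $\xi_\ell$ are constant along them. So for small $t$ we have
$\varphi(b,t)\in U_0$ and
\begin{equation}\label{eqn:const}
\xi_\ell(\varphi(b,t))=\xi_\ell(b)\quad.
\end{equation}
As $B\times\Cbb^k$ is irreducible, $\varphi$ maps all of it to $V$,
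and~\eqref{eqn:const} holds on $\varphi^{-1}(U_0)$. On this open set we
recover $(b,t)$ from $x=\varphi(b,t)$ by
\[
t_i=x_i-p_i\quad,\quad b=x-\sum_it_i\,\xi_i(x)\quad.
\]
The source and the target have the same dimension, so $\varphi$ is
birational.

By~\eqref{eqn:const}, $\varphi$ carries $\partial/\partial t_i$ to
$\xi_i$. By (iii), then,
$\varphi^*\omega=\theta\wedge dt_1\wedge\cdots\wedge dt_k$ for a rational
form $\theta$ on $B$, independent of $t$. Along $B\times\{0\}$ the map
$\varphi$ is \'etale with values in $V_\reg$, so $\theta$ is regular and
nowhere zero.
\end{proof}

Finally, we use Grothendieck's theorem that a local complete intersection
ring is factorial if its localizations at primes of height $\le3$ are
factorial (\cite[Exp.~XI, Corollaire~3.14]{SGA2}). It is combined with
the classical argument of van der Waerden on the purity of exceptional
loci.

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
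Let $\varphi:Y=B\times\Cbb^k\to V$ be as in Lemma~\ref{lem:cylinder}.
Since $V$ is terminal and $\varphi^*\omega$ has no zeros, no prime
divisor of $Y$ has an image of codimension $\ge2$ in $V$.

The singular locus has codimension $\ge4$ in $V$, so the local rings of
$V$ are factorial. Let $y\in Y$ and $x=\varphi(y)$. We claim that the
inclusion $\cO_{V,x}\subseteq\cO_{Y,y}$ is an equality. Otherwise, write
an element $h\in\cO_{Y,y}\smallsetminus\cO_{V,x}$ as $h_1/h_2$, with
$h_1$, $h_2$ coprime in $\cO_{V,x}$. Then $h_2(x)=0$, so $\varphi^*h_2$
vanishes on a prime divisor through $y$. So does
$\varphi^*h_1=h\,\varphi^*h_2$. Near $y$, this divisor is thus mapped
into the locus $h_1=h_2=0$, which has codimension $2$ in $V$ near $x$.
This is a contradiction.

So the birational morphism $\varphi$ is an isomorphism on all local
rings, and is therefore an open immersion. Its image $U$ is contained in
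$V_\reg$. Letting $L(\varphi(b,t))$ be the span of
$\xi_1(b),\dots,\xi_k(b)$ defines a linear fibration of dimension
$k=N-m$.
\end{proof}

%%%

\section{Examples and applications}\label{sec:examples}

\subsection{Matrix products and sums of products}\label{ss:imm}
Let $w_0=w_d=1$, and for $i=1,\dots,d$ let $X_i$ be a
$w_{i-1}\times w_i$ matrix, the entries of all these matrices being
distinct variables. The product $X_1\cdots X_d$ is a form of degree $d$.
If $w_1=\cdots=w_{d-1}=w$, it is an entry of a product of $d$ generic
$w\times w$ matrices.

\begin{corol}\label{corol:imm}
If $d\ge2$ and $w_1,\dots,w_{d-1}\ge3$, then
\[
\bdc(X_1\cdots X_d)=\dc(X_1\cdots X_d)=1+w_1+\cdots+w_{d-1}\quad.
\]
\end{corol}

\begin{proof}
Apply Theorem~\ref{thm:graph} to the graph with layers of sizes
$w_0,\dots,w_d$ and all edges between consecutive layers.
\end{proof}

\begin{corol}\label{corol:sop}
Let $f=\sum_{i=1}^r\prod_{j=1}^{d_i}x_{ij}$, with $r\ge3$ and all
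$d_i\ge1$. Then
\[
\bdc(f)=\dc(f)=1+\sum_{i=1}^r(d_i-1)\quad.
\]
In particular, $\bdc(F_{r,d})=\dc(F_{r,d})=r(d-1)+1$ for all $r\ge3$ and
$d\ge1$.
\end{corol}

\begin{proof}
Apply Theorem~\ref{thm:graph} to the union of $r$ internally disjoint
paths of lengths $d_1,\dots,d_r$.
\end{proof}

\begin{remark}\label{rem:linear}
Let $p$ be a point of $F_{r,d}=0$ with nonzero coordinates. The points
satisfying
\[
x_{ij}=s_j\,p_{ij}\quad(j<d)\quad,\quad
\sum_{i=1}^rp_{i1}\cdots p_{i,d-1}\,x_{id}=0
\]
for some $s_1,\dots,s_{d-1}$ form a linear space of dimension $r+d-2$,
which contains $p$ and lies in the hypersurface. Taking limits, there is
a linear space of this dimension through every point. So the bound of
\cite[Theorem~1.2]{Ju} is at most $(r-1)(d-1)+1$ for $F_{r,d}$, and falls
short of the true value by at least $d-1$ when $r\ge3$. These spaces all
contain the origin, and hence are not the leaves of a linear fibration.
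\qede\end{remark}

\subsection{Algebraic branching programs}\label{ss:abp}
An {\em algebraic branching program\/} is an acyclic graph with a source
and a sink, whose edges are labeled by affine-linear forms. It computes
the polynomial~\eqref{eqn:valiant}. We do not assume that the program is
layered or homogeneous; see \cite{CKSV} for earlier lower bounds in this
model. Here no condition on the singularities is needed.

\begin{prop}\label{prop:abp}
Let $f$ be a polynomial in which all variables occur. If $f$ is a limit
of polynomials computed by algebraic branching programs with at most $n$
internal vertices, then $n\ge\sigma(f)$.
\end{prop}

\begin{proof}
Add to each program an edge from the source to the sink, labeled by a new
variable $x_0$. By~\eqref{eqn:valiant}, $\bdc(f+x_0)\le n+1$. The
polynomial $f+x_0$ is irreducible, it defines a nonsingular hypersurface,
and $\sigma(f+x_0)=\sigma(f)$. The statement follows from
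Theorem~\ref{thm:bound}.
\end{proof}

The proof of~\eqref{eqn:sigma} did not use the three disjoint paths, so
we obtain the following.

\begin{corol}
Let $G$ be any graph as in \S\ref{sec:intro}, with $n$ internal vertices.
The least number of internal vertices with which algebraic branching
programs can compute or approximate $f_G$ is $n$.
\end{corol}

\subsection{Symmetry groups and quadrics}\label{ss:symm}
The hypotheses on $V$ in Theorem~\ref{thm:bound} do not depend on the
linear coordinates, while $\sigma(f)$ does. Choosing the best coordinates
gives an intrinsic statement. A form is {\em concise\/} if it involves
all variables in every system of linear coordinates.

\begin{corol}\label{corol:rank}
Let $f$ be a concise irreducible form such that $\codim\Sing f\ge5$ and
$V$ is terminal. Then $\bdc(f)$ is strictly larger than the rank of the
group $\{A\in\mathrm{GL}_N(\Cbb)\,|\,f\circ A=f\}$.
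\end{corol}

\begin{proof}
In coordinates which diagonalize a maximal torus of this group,
$\sigma(f)$ is at least the dimension of the torus.
\end{proof}

Landsberg and Ressayre obtained much larger bounds, for the permanent,
from the assumption that the matrix $M(x)$ respects the symmetries of the
polynomial (\cite{LR}). Corollary~\ref{corol:rank} makes no assumption on
the approximating matrices.

Theorem~\ref{thm:fib} may give more than Corollary~\ref{corol:rank}, as
it does for quadrics of odd rank.

\begin{example}
Let $f$ be a nondegenerate quadratic form in $N\ge5$ variables. Blowing
up the vertex resolves $V$, and the pull-back of $\omega$ vanishes to
order $N-3$ along the exceptional divisor; so $V$ is terminal. Assume
$m=\bdc(f)<N$. A leaf given by Theorem~\ref{thm:fib} misses the vertex,
so it spans an isotropic subspace of dimension $N-m+1$. Hence
$m\ge\lceil N/2\rceil+1$, and this inequality also holds if $m\ge N$.
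Since $f$ is a sum of $\lceil N/2\rceil$ products of two linear forms,
\eqref{eqn:valiant} gives the reverse inequality:
\[
\bdc(f)=\lceil N/2\rceil+1\quad.
\]
This agrees with the value of $\dc(f)$ found in \cite{MR}.
\qede\end{example}

\subsection{The role of the hypotheses}\label{ss:hyp}
The bound on the codimension of the singular locus cannot be lowered.

\begin{example}\label{exa:two}
Let $d\ge2$. The polynomial $F_{2,d}$ is the determinant of the
$d\times d$ matrix with $x_{11},\dots,x_{1d}$ on the diagonal,
$x_{21},\dots,x_{2,d-1}$ just above it, and $(-1)^{d-1}x_{2d}$ in the
lower left corner. Thus $\bdc(F_{2,d})=d$, while
$\sigma(F_{2,d})+1=2d-1$. The argument of Lemma~\ref{lem:strata} shows
that $\codim\Sigma_\mu\ge2\mu$ for $\mu\ge2$, so the hypersurface is
terminal by Lemma~\ref{lem:terminal}. Its singular locus has codimension
$4$. So `$5$' cannot be replaced by `$4$' in Theorem~\ref{thm:bound}, nor
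`three' by `two' in Theorem~\ref{thm:graph}.
\qede\end{example}

We do not know whether terminality can be omitted from
Theorem~\ref{thm:bound}. It can be omitted if limits are not allowed, and
then the characteristic plays no role.

\begin{prop}
Over any algebraically closed field, let $f$ be an irreducible polynomial
in which all variables occur, with $\codim\Sing f\ge5$. Then
$\dc(f)\ge\sigma(f)+1$.
\end{prop}

\begin{proof}
Let $f=\det M$, with $M$ of size $m$. The locus where $M(x)$ has corank
$\ge2$ is contained in $\Sing f$, and it has codimension $\le4$ if it is
nonempty. It is therefore empty; this observation is due to
von~zur~Gathen (\cite{vzG}). So the kernel $[u(x)]$ of $M(x)$ defines a
morphism $V\to\Pbb^{m-1}$. By~\eqref{eqn:C}, its fiber through $x$ is
$x+\ker C(u(x))$. On the open set where $C(u(x))$ has maximal rank, these
fibers form a linear fibration of dimension $\ge N-m$. The proof of
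Proposition~\ref{prop:torus} is valid over any algebraically closed
field, and gives the result.
\end{proof}

The case $\mu=2$ of Lemma~\ref{lem:strata} and the irreducibility of
$f_G$ also hold in every characteristic. Since extending the field cannot
increase $\dc$, the values of $\dc$ in Theorem~\ref{thm:graph} and
Corollaries~\ref{corol:imm} and~\ref{corol:sop} are valid over every
field.

%%%

\end{document}
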